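\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\gA}{\mathfrak{g}_A}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ChA}{C_{\bullet}(A)}
\newcommand{\CCnA}{\operatorname{CC}^-_{\bullet}(A)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\de}{\partial_{\epsilon}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\Cobar}{\operatorname{Cobar}}

\begin{document}

\title{On the Cartan calculus on the negative cyclic complex}
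\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $A$ be a unital associative algebra over a commutative ring $K\supset\mathbb{Q}$. Getzler's Gauss--Manin connection \cite{G} comes from a Cartan homotopy formula. This formula relates the DGLA $\gA=C^{\bullet+1}(A)$ of Hochschild cochains to the negative cyclic complex $\CCnA=(\ChA[[u]],b+uB)$. Tsygan \cite[Theorem 1]{T}, building on \cite{DT}, proved that all the Cartan formulas hold up to coherent homotopy: the standard action $D\mapsto L_D$ of $\gA$ on $\CCnA$ extends to a natural $L_\infty$ action of the DGLA
\[
(\gA[u,\epsilon],\ \delta+u\de),\qquad |u|=2,\quad |\epsilon|=1,\quad \de=\partial/\partial\epsilon .
\]
His action is obtained by inverting a quasi-isomorphism of DG algebras. In this paper we compute the action in closed form, prove that it is the only nontrivial natural one, and decide whether its higher homotopies can be removed.

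All module structures and morphisms below are $K[[u]]$-linear and $(u)$-adically continuous. We record the components $\phi_n$ of an $L_\infty$ action in the generating series
\[
\nabla=b+uB+\sum_{n\ge1}\frac1{n!}\,\phi_n(x+\epsilon y,\ldots,x+\epsilon y),
\]
where $x$ and $y$ are generic elements of $\gA$ of degrees $1$ and $0$ (see \ref{ss:formal}). Let $\cL_D$ and $\cB$ be the operators $L_D$ and $B$ twisted by the automorphism $\exp y$ of the bar coalgebra. They are written out in Definition \ref{dfn:twisted}.

\begin{thm}\label{thm:formula}
Let $A$ be a strictly unital, possibly curved, $A_\infty$ algebra over $K$ with structure cochain $m$. The series
\begin{equation}\label{eq:main}
\nabla=\cL_{m+x}+u\,\cB\,\frac{\cL_y}{e^{\cL_y}-1}
\end{equation}
defines on $\CCnA$ a structure of an $L_\infty$ module over $\gA[u,\epsilon]$ which restricts to the standard action of $\gA$. Its component $\phi_n$ vanishes whenever two of the arguments lie in $\gA$.
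\end{thm}

In the remaining theorems $K$ is a field of characteristic zero, and $A$ is associative and ungraded. A family of operators $F_A(D_1,\ldots,D_n)$ on $\ChA$, defined for all $A$ and multilinear in the cochains $D_i$, is called \emph{natural} if
\[
f_*\circ F_A(D_1,\ldots,D_n)=F_{A'}(D'_1,\ldots,D'_n)\circ f_*
\]
for every unital homomorphism $f:A\to A'$ that intertwines each $D_i$ with $D_i'$. A module structure or a morphism is natural if the coefficients of all powers of $u$ in all its components are. Anything given by universal formulas is natural.

\begin{thm}\label{thm:unique}
\textup{(a)} Up to natural isomorphism, $\CCnA$ has exactly two natural structures of an $L_\infty$ module over $\gA[u,\epsilon]$: the trivial one, with all $\phi_n=0$, and \eqref{eq:main}.

\textup{(b)} A natural structure that restricts to the standard action of $\gA$ is isomorphic to \eqref{eq:main} by a natural isomorphism that restricts to the identity over $\gA$.

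\textup{(c)} The complex of natural morphisms between two nontrivial natural structures has $H^0=K$ and $H^{i}=0$ for $i<0$. In particular, the isomorphism between them is unique up to a scalar and a homotopy.
\end{thm}

The strongest conceivable form of Tsygan's theorem would assert that $\CCnA$ is an honest DG module. This is false, and finitely many homotopies do not suffice either.

\begin{thm}\label{thm:sharp}
\textup{(a)} Let $A=K[t]$. No $L_\infty$ module structure on $\CCnA$ that restricts to the standard action of $\gA$, natural or not, has $\phi_2(D,\epsilon E)=0$ for all $D,E\in\gA$.

\textup{(b)} There is a seven-dimensional algebra $A$ with the following property. Let $M[[u]]$ be an $L_\infty$ module over $\gA[u,\epsilon]$, with $M$ finite-dimensional in each degree. Suppose that there is a morphism between $M[[u]]$ and the module \eqref{eq:main}, in either direction, which is a quasi-isomorphism modulo $u$. Then infinitely many components of the action on $M[[u]]$ are nonzero.
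\end{thm}

By (a), the word ``two'' in Theorem \ref{thm:formula} cannot be replaced by ``one'', even for $n=2$. By (b) and Theorem \ref{thm:unique}, every nontrivial natural structure has infinitely many nonzero components. If we drop the finiteness condition on $M$, however, there is a simple complex on which all the homotopies disappear.

\begin{thm}\label{thm:strict}
An explicit quotient $\cC(A)$ of the reduced cyclic complex of $A[\epsilon]$ is a mixed complex, naturally quasi-isomorphic to $\ChA$, on which $\gA[\epsilon]$ acts by operators $L_z$ satisfying
\[
[L_z,L_{z'}]=L_{[z,z']},\qquad [b,L_z]=L_{\delta z},\qquad [B,L_z]=L_{\de z}.
\]
Thus $\cC(A)[[u]]$ is a DG module over $\gA[u,\epsilon]$. It receives a natural $L_\infty$ quasi-isomorphism from the module \eqref{eq:main}.
\end{thm}

Here is the idea behind \eqref{eq:main}. Twisting by $\exp y$ turns the identity $[b,B]=0$ into the paracyclic identity (cf.\ \cite{GJ}), whose right hand side is $e^{\cL_y}-1$. The $L_\infty$ relations require $\cL_y$ in its place, and the Bernoulli series makes the correction. We carry out the computation in Quillen's coalgebra formalism \cite{Q}. Up to signs and normalization, the Taylor coefficients of $\cL_m$, $\cB$ and $\cL_D$ are the operators $i_Y$, $S_Y$ and $T(D,Y)$ of \cite{T}. Theorem \ref{thm:sharp}(b) holds because the exponential can be read off from a homology jump locus, much as in the study of local systems \cite{DPS}.

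The closest earlier work is that of Dolgushev, Tamarkin and Tsygan \cite{DTT2}. They raise the problem of writing down the $\phi_n$. They also prove, by a rigidity argument for universal operations, that the structure of \cite{T} is equivalent to the one induced by the homotopy calculus of \cite{KS}, \cite{DTT1}. Theorem \ref{thm:unique} extends this comparison to a classification: it allows all natural operations, imposes no condition on $\phi_1$, and determines the isomorphisms. Tsygan's recent preprints \cite{T2} give explicit formulas for the Gauss--Manin connection in the periodic theory and prove its $p$-adic integrality. We do not address integrality, and we have not compared those formulas with \eqref{eq:main} term by term. The complex $\cC(A)$ was suggested by the extended noncommutative de Rham complex of Ginzburg and Schedler \cite{GS}.

\subsection{Hochschild cochains}
Put $V=A[1]$ and $T=\bigoplus_{n\ge0}V^{\otimes n}$. We write elements of $T$ as words. The deconcatenation coproduct is $\Delta$, and its iterates are written $w\mapsto w_1\otimes\cdots\otimes w_k$, with summation understood and empty words allowed. Let $\pi_0:T\to K$ and $\pi_1:T\to V$ be the projections. \emph{Koszul signs, computed from degrees in $V$, are understood whenever symbols are permuted.} Commutators are graded.

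A cochain is a map $D:T\to V$. It extends to the coderivation $\widehat D(w)=w_1D(w_2)w_3$, and the Gerstenhaber bracket is the commutator of coderivations. Let $\one\in V$ be the unit, which has degree $-1$. A cochain is \emph{normalized} if it kills every word containing the letter $\one$. A cochain $\mu$ of degree one is \emph{unital} if it kills all such words except for
\begin{equation}\label{eq:unit}
\mu(\one v)=v,\qquad \mu(v\one)=(-1)^{|v|+1}v\qquad(v\in V).
\end{equation}
The structure cochain $m$ is unital and satisfies $[m,m]=0$. The normalized cochains form the DGLA $\gA$, with $\delta=[m,\,\cdot\,]$.

\subsection{Hochschild chains}
A tensor $v\otimes w\in V\otimes T$ is \emph{degenerate} if $w$ contains the letter $\one$. The complex $\ChA$ is the quotient of $V\otimes T$ by the span of these tensors, shifted by one so that $C_0(A)=A$. The shift plays no role in signs before Section \ref{s:strict}. The standard operators are
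\[
L_D(v\otimes w)=v\otimes\widehat Dw+D(w_3\,v\,w_1)\otimes w_2,\qquad
B(v\otimes w)=\one\otimes w_2\,v\,w_1,
\]
and $b=L_m$. The grading is cohomological, so $|b|=1$ and $|B|=-1$.

\subsection{$L_\infty$ modules}\label{ss:formal}
A \emph{formal function} is a sequence of graded symmetric $K[u]$-multilinear maps $F_n$, $n\geq 0$, on $\gA[u,\epsilon][1]$. We record it by its value $F=\sum F_n(z,\ldots,z)/n!$ at an element $z=x+\epsilon y$ of total degree one with coefficients in an arbitrary nilpotent graded commutative algebra. The $F_n$ are recovered by polarization.

The Chevalley--Eilenberg differential on formal functions is the derivation $Q$ with $Qz=-(\delta+u\de)z-\frac12[z,z]$. In terms of the unital cochain $\mu=m+x$ this reads
\begin{equation}\label{eq:Q}
Q\mu=-\tfrac12[\mu,\mu]-uy,\qquad Qy=-[\mu,y].
\end{equation}
An $L_\infty$ module structure is an operator-valued formal function $\nabla$ of degree one whose constant term is the differential and which satisfies $(Q+\nabla)^2=0$. Given two modules with structures $\nabla$ and $\nabla'$, the formal functions with values in maps from the first to the second form a complex, with differential
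\begin{equation}\label{eq:partial}
\partial F=QF+\nabla'F-(-1)^{|F|}F\nabla .
\end{equation}
Morphisms are its cocycles of degree zero. They are homotopic if they are cohomologous. A morphism is an isomorphism, or a quasi-isomorphism, if its constant term is.

\section{The module structure in closed form}

\subsection{Definitions}
Put $g=\exp\widehat y$. Since $\widehat y$ is an even coderivation, we have $\Delta g=(g\otimes g)\Delta$ and $\pi_0g=\pi_0$.

\begin{definition}\label{dfn:twisted}
For a cochain $D$, define operators on $V\otimes T$ by
\begin{align*}
\cL_D(v\otimes w)&=v\otimes\widehat Dw+D\bigl(w_3\,v\,g(w_1)\bigr)\otimes w_2,\\
\cB(v\otimes w)&=\one\otimes w_2\,v\,g(w_1).
\end{align*}
\end{definition}

These are formal functions of $y$, equal to $L_D$ and $B$ at $y=0$. The function $\cL_y$ has no constant term, so power series in $\cL_y$ make sense.

\begin{lemma}\label{lem:descent}
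The operator $\cB$, and the operators $\cL_D$ for $D$ normalized or unital, descend to $\ChA$. On $\ChA$ one has $\cB^2=0$.
\end{lemma}

\begin{proof}
Since $y$ is normalized, $g(w'\one w'')=g(w')\one g(w'')$. This proves the first claim for $\cB$ and for normalized $D$.

Let $D$ be unital. Modulo degenerate tensors, $\cL_D(v\otimes w'\one w'')$ consists of the terms in which the displayed $\one$ is one of exactly two arguments of $D$. In the second summand of $\cL_D$ the other argument is $v$, so everything else produced by $g$ must be the empty word. As $\pi_0g=\pi_0$, the surviving terms are the same two as for $g=1$. They cancel by \eqref{eq:unit}.

Finally, $\cB(\one\otimes w)$ is degenerate, so $\cB^2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}}
For an operator $h$ on $T$, define
\[
j_h:V\otimes T\to T\otimes T,\qquad j_h(v\otimes w)=w_3\,v\,h(w_1)\otimes w_2,
\]
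and put $j=j_g$. Since $\pi_0g=\pi_0$, the map $\pi_1\otimes1$ is a left inverse of $j$. Write $D^{(2)}=\widehat D\otimes1+1\otimes\widehat D$.

\begin{lemma}\label{lem:j}
For every cochain $D$ one has $D^{(2)}j-j\cL_D=j_{[\widehat D,g]}$.
\end{lemma}

\begin{proof}
The arguments of $D$ in the word $w_3\,v\,g(w_1)$ lie to the left of $v$, lie to the right of $v$, or include $v$. Since $g$ is a coalgebra map, we get
\begin{align*}
D^{(2)}j(v\otimes w)={}&\widehat D(w_3)\,v\,g(w_1)\otimes w_2+w_3\,v\,\widehat Dg(w_1)\otimes w_2\\
&+w_4\,D\bigl(w_5\,v\,g(w_1)\bigr)\,g(w_2)\otimes w_3+w_3\,v\,g(w_1)\otimes\widehat Dw_2 .
\end{align*}
The third term is the image under $j$ of the second summand of $\cL_D(v\otimes w)$. Since $\widehat D$ is a coderivation, $j(v\otimes\widehat Dw)$ is the sum of the other three terms with $\widehat Dg$ replaced by $g\widehat D$.
\end{proof}

\begin{proposition}\label{prop:identities}
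The operator $\cL_y$ commutes with $Q+\cL_\mu$ and with $\cB$, and
\[
(Q+\cL_\mu)^2=-u\cL_y,\qquad [Q+\cL_\mu,\cB]=e^{\cL_y}-1 .
\]
\end{proposition}

\begin{proof}
Equations \eqref{eq:Q} say that $(Q+\widehat\mu)^2=-u\widehat y$ and $[Q+\widehat\mu,\widehat y]=0$. The same identities then hold for $\mu^{(2)}$ and $y^{(2)}$. It also follows that $Qg=-[\widehat\mu,g]$, while $[\widehat y,g]=0$. Hence Lemma \ref{lem:j} gives
\begin{equation}\label{eq:intertwine}
(Q+\mu^{(2)})\,j=j\,(Q+\cL_\mu),\qquad y^{(2)}j=j\,\cL_y .
\end{equation}
As $j$ has a left inverse, we conclude that $(Q+\cL_\mu)^2=-u\cL_y$, that $[Q+\cL_\mu,\cL_y]=0$, and that
\begin{equation}\label{eq:exp}
e^{\cL_y}=(\pi_1\otimes1)(g\otimes g)\,j .
\end{equation}

Write $\cB=s\nu$, where $s(w)=\one\otimes w$ and $\nu(v\otimes w)=w_2\,v\,g(w_1)$. Since $\nu=(1\otimes\pi_0)j$, equations \eqref{eq:intertwine} give
\[
(Q+\widehat\mu)\nu=\nu(Q+\cL_\mu),\qquad \widehat y\,\nu=\nu\cL_y .
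\]
As $y$ is normalized, $\cL_ys=s\widehat y$. So $\cL_y$ commutes with $\cB$.

Let $\tau$ be the flip of $T\otimes T$. Evaluating the second summand of $\cL_\mu(\one\otimes w)$ by \eqref{eq:unit}, we find
\[
(Q+\cL_\mu)s+s(Q+\widehat\mu)=(\pi_1\otimes1)(g\otimes1-\tau)\Delta .
\]
Therefore $[Q+\cL_\mu,\cB]=(\pi_1\otimes1)(g\otimes1-\tau)\Delta\nu$. The word $w_2\,v\,g(w_1)$ can be cut to the right or to the left of $v$, so $\Delta\nu=(1\otimes g+\tau)j$. Now
\[
(g\otimes1-\tau)(1\otimes g+\tau)=g\otimes g-1,
\]
and \eqref{eq:exp} finishes the proof.
\end{proof}

Let $f(t)=t/(e^t-1)$. By Proposition \ref{prop:identities} and Lemma \ref{lem:descent},
\[
\bigl(Q+\cL_\mu+u\cB f(\cL_y)\bigr)^2=-u\cL_y+u(e^{\cL_y}-1)f(\cL_y)+u^2\cB^2f(\cL_y)^2=0
\]
on $\CCnA$. At $y=0$ the series \eqref{eq:main} is $b+L_x+uB$, and for all $y$ it is affine in $x$. This proves Theorem \ref{thm:formula}.

\begin{remark}\label{rmk:linear}
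Let $i_y$ and $S_y$ be the parts of $\cL_m$ and $\cB$ that are linear in $y$. These are the operators of the Cartan homotopy formula of \cite{G}. The linear part of \eqref{eq:main} is $L_x+i_y+uS_y-\frac u2BL_y$. Conjugating $Q+\nabla$ by $1-\frac12Bi_y$ removes the last term, by that formula and the identity $BS_y=0$. The conjugated series is still affine in $x$.
\end{remark}

\begin{remark}
Let $A$ be a locally free sheaf of algebras on a smooth variety $S$. Let $\nabla^0$ be a connection on the underlying module with $\nabla^01=0$, and put $y=-u^{-1}(\nabla^0m+(\nabla^0)^2)$. Locally $\nabla^0=d+x$, and \eqref{eq:Q} holds with $Q=d$. The proof above therefore applies. As $x$ has only one argument, $\cL_x=L_x$. So
\[
\nabla^0+\cL_m+u\,\cB\,\frac{\cL_y}{e^{\cL_y}-1}
\]
is a globally defined flat Gauss--Manin superconnection on the periodic cyclic complex.
\end{remark}

\section{The complex of natural operations}\label{s:natural}

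From now on $K$ is a field and $A$ ranges over ungraded associative algebras. Let $\cN(n)$ be the complex of natural operations $\gA^{\otimes n}\otimes\ChA\to\ChA$, with the differential induced by $b$ and $\delta$.

For a graded Lie algebra $\hh$, put $\kk(\hh)=\hh[\epsilon]\rtimes K\de$. We denote its elements $a$, $\epsilon a$, $\de$ by $L_a$, $i_a$, $B$. The operators with the same names satisfy the relations of $\kk(\gA)$ up to natural homotopies. This goes back to \cite{DGT}; it is also the part of the equation $(Q+\nabla)^2=0$ for \eqref{eq:main} that is quadratic in $x,y,u$.

In this section $\hh$ is the free Lie algebra on generators $D_1,\ldots,D_n$ of degree zero. The subscript $\mathrm{ml}$ denotes the part that is linear in each generator. The relations just mentioned give an $S_n$-equivariant map
\begin{equation}\label{eq:calc}
U(\kk(\hh))_{\mathrm{ml}}\longrightarrow H^\bullet(\cN(n)).
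\end{equation}

\begin{proposition}\label{prop:natural}
The map \eqref{eq:calc} is an isomorphism.
\end{proposition}

For the Kontsevich--Soibelman operad in place of $\cN$, see \cite{KS}, \cite{DTT1}. Natural operations on cochains alone are treated in \cite{BM}, and those on chains alone in \cite{W}. We give a direct proof of the version we need.

By the Poincar\'e--Birkhoff--Witt theorem, the multilinear parts of $S(\hh)$ and of $S(\hh[-1])$ have dimension $n!$. Hence the multilinear part of $S(\hh)\otimes S(\hh[-1])$ has dimension $(n+1)!$, and the left hand side of \eqref{eq:calc} has dimension $2(n+1)!$. So the proposition follows from the next three lemmas.

\begin{lemma}
The map \eqref{eq:calc} is injective.
\end{lemma}

\begin{proof}
For $n=0$, the operators $1$ and $B$ are independent on $\HH_\bullet(K[t])$.

For $n\ge1$, let $\nn$ be the quotient of $\hh$ by the brackets of length greater than $n$. Let $A$ be the algebra of functions on the corresponding unipotent group, on which $\nn$ acts by invariant vector fields. On $\HH_\bullet(A)=\Omega^\bullet_A$ the operators $L_a$, $i_a$, $B$ are the Lie derivative, the contraction and the de Rham differential $d$. It suffices to show that $U(\kk(\nn))$ acts faithfully on $\Omega^\bullet_A$.

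As $a$ runs through a basis of $\nn$, the $L_a$ and $i_a$ form a basis of the $\Omega_A^\bullet$-module of derivations of $\Omega^\bullet_A$. So the algebra of principal symbols of differential operators on $\Omega^\bullet_A$ is $\Omega^\bullet_A\otimes S(\nn[\epsilon])$. The symbol of $d$ is $\sum\theta^a\otimes a$ plus terms with coefficients in $\Omega^2_A$, where the $\theta^a$ are the dual invariant forms.

Write a nonzero element of $U(\kk(\nn))$ as $X+BX'$ with $X,X'\in U(\nn[\epsilon])$. Choose the least $r$ such that $X$ has order at most $r$ and $X'$ has order at most $r-1$. Their symbols $\xi,\xi'\in S(\nn[\epsilon])$ of these orders are not both zero. The symbol of order $r$ of $X+dX'$ has components $\xi$ and $\sum\theta^a\otimes a\xi'$ in form degrees $0$ and $1$. Hence it is nonzero.
\end{proof}

\begin{lemma}\label{lem:reduction}
There is a vector space $E$ of dimension $(n+1)!$ such that $H^\bullet(\cN(n))\cong E\otimes H^\bullet(\cN(0))$.
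\end{lemma}

\begin{proof}
\emph{The universal algebra.} Let $F=K\langle a_0,\ldots,a_l\rangle$. Let $P$ be the graded algebra obtained from $F$ by freely adjoining normalized cochains $D_1,\ldots,D_n\in\mathfrak g_P$ of degree zero, each with components of all arities $k\ge0$. Thus $P$ is the free associative algebra on the $a_j$ and on the symbols $D_i(p_1,\ldots,p_k)$, where the $p$'s are nonempty monomials of $P$.

The equations $[d+m,D_i]=0$ and $dF=0$ define recursively a derivation $d$ of $P$. Its square is a derivation that kills $F$ and commutes with the $D_i$, so $d^2=0$. Thus $P$ is an augmented DG algebra and the $D_i$ are cocycles. It is multigraded by the number of occurrences of each $a_j$ and each $D_i$, with finite-dimensional components. Let $Z^l$ be the part of $C_\bullet(P)$ that is linear in all of these symbols. It is a finite-dimensional complex.

Fix arities $k=(k_1,\ldots,k_n)$. The monomials in which each $D_i$ always has $k_i$ arguments span a subalgebra $P_k$. With its cohomological grading forgotten, $P_k$ is the universal algebra with $l+1$ elements and $n$ cochains of these arities. So a natural operation on $C^{k_1}\otimes\cdots\otimes C^{k_n}\otimes C_l$ is determined by its value on $a_0\otimes\cdots\otimes a_l$ in $C_\bullet(P_k)$. Rescaling the $a_j$ and the $D_i$ shows that this value is multilinear. Conversely, every multilinear chain killed by the substitutions $a_j\mapsto1$, $j>0$, defines a natural operation.

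In particular, natural operations are given by universal formulas, and they extend to DG algebras by the Koszul rule. Evaluation on the cocycles $D_i$ of $P$ now identifies $\cN(n)$ with the normalized product totalization of the cosimplicial complex $Z^\bullet$. The coface $d^j:Z^{l-1}\to Z^l$ replaces $a_j$ by $a_ja_{j+1}$ and renumbers the later letters if $j<l$. The coface $d^l$ replaces $a_0$ by $a_la_0$.

We may compute with the unnormalized totalization, which involves only the cofaces. Its filtration by $l$ is complete. So its cohomology is unchanged by levelwise quasi-isomorphisms that are natural for augmented homomorphisms of the algebras $F$.

\emph{The bar construction of $P$.} Let $P^+$ be the augmentation ideal, and let $\Br P$ be the tensor coalgebra on $P^+[1]$ with the bar differential. The $\widehat D_i$ are closed coderivations of $\Br P$. They define a natural morphism of DG coalgebras
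\[
\psi:U(\hh)\otimes\Br F\to\Br P,\qquad D_{i_1}\cdots D_{i_r}\otimes w\mapsto\widehat D_{i_1}\cdots\widehat D_{i_r}w .
\]
We claim that $\psi$ is a quasi-isomorphism. Since $P$ is free as a graded algebra, the projection
\[
\Br P\to K\oplus\bigl(P^+/(P^+)^2\bigr)[1]=K\oplus\bigl(F^+/(F^+)^2\bigr)[1]\oplus\bigoplus_iD_i(\Br P)
\]
is a quasi-isomorphism. Each $D_i(\Br P)$ is a copy of the complex $\Br P$, because $D_i$ is a cocycle. On the other hand, $U(\hh)=K\oplus\bigoplus_iD_iU(\hh)$. The composite of $\psi$ with the projection is the direct sum of the quasi-isomorphism $\Br F\to K\oplus(F^+/(F^+)^2)[1]$ and of $n$ copies of $\psi$. The claim follows by induction on the number of occurrences of the $D_i$.

\emph{Conclusion.} Put $\Lambda=S(\hh[-1])$. We use three standard facts about connected weight-graded coalgebras (cf.\ \cite{LV}).
\begin{itemize}
\item The cobar construction preserves their quasi-isomorphisms.
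\item The map $\Cobar(C\otimes C')\to\Cobar C\otimes\Cobar C'$, dual to the shuffle map, is a quasi-isomorphism.
\item The Koszul map $\Cobar S(\hh)\to\Lambda$ is a quasi-isomorphism.
\end{itemize}
Since $U(\hh)\cong S(\hh)$ as a coalgebra, we obtain quasi-isomorphisms of multigraded DG algebras, natural in $F$:
\[
P\longleftarrow\Cobar\bigl(U(\hh)\otimes\Br F\bigr)\longrightarrow\Lambda\otimes F .
\]
By the K\"unneth theorem, $Z^l$ is naturally quasi-isomorphic to $C_\bullet(\Lambda)_{\mathrm{ml}}\otimes C_\bullet(F)_{\mathrm{ml}}$. The totalization of the second factor computes $H^\bullet(\cN(0))$. The first factor is finite-dimensional and independent of $l$. By the Hochschild--Kostant--Rosenberg theorem its homology is $E=(S(\hh[-1])\otimes S(\hh))_{\mathrm{ml}}$.
\end{proof}

\begin{lemma}[cf.\ \cite{W}]
The space $H^\bullet(\cN(0))$ is two-dimensional.
\end{lemma}

\begin{proof}
Let $Y^l=\HH_0(F)_{\mathrm{ml}}$. It has a basis consisting of the cyclic orders on $a_0,\ldots,a_l$. The operator $B$ maps $Y^l$ isomorphically onto $\HH_1(F)_{\mathrm{ml}}$, and the higher homology of $F$ vanishes. So it suffices to show that the cohomology of $Y^\bullet$ is $K$, placed in degree zero.

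Call $j\in\mathbb Z/(l+1)$ a \emph{bond} of a cyclic order if $a_{j+1}$ immediately follows $a_j$. For $l\geq1$ the image of $d^j$ is spanned by the orders that have the bond $j$. The cohomology of $Y^\bullet$ is computed by the quotients $Y^l/\sum_{j\ge1}d^jY^{l-1}$, with differential $d^0$. These quotients have bases consisting of the orders with no bond and the orders whose only bond is $0$. The map $d^0$ kills the latter. It sends the former bijectively onto the latter, with the single exception of the order with $l=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{s:unique}

Let $\cD$ be the algebra of natural formal functions with values in operators on $\CCnA$. It is the product of the spaces
\[
u^r\bigl(\cN(n)\otimes\langle x,y\rangle^{\otimes n}\bigr)_{S_n},
\]
to which we assign \emph{weight} $n+r$. Let $\cD^+$ be the ideal of functions without constant term, and let $\cD^y$ be the ideal of functions that vanish at $y=0$.

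We have $Q=Q_0+Q_1$, where $Q_0$ comes from $\delta$ and preserves weight, and
\[
Q_1x=-\tfrac12[x,x]-uy,\qquad Q_1y=-[x,y].
\]
The derivation $Q_1$ raises weight by one. The weight-preserving part of \eqref{eq:partial} is $Q_0+[b,\,\cdot\,]$, which is the differential of $\cN$. By Proposition \ref{prop:natural}, the spectral sequence of the weight filtration therefore has first page
\[
E_1=U(\kk)[u],\qquad\kk=\kk(\hh),
\]
where $\hh$ is now the free graded Lie algebra on $x$ and $y$.

\begin{lemma}
The part of weight one of a natural module structure has class
\[
\omega=uB+\alpha(L_x+i_y)
\]
in $E_1$, where $\alpha=0$ or $\alpha=1$.
\end{lemma}

\begin{proof}
In weights one and two, the equation $(Q+\nabla)^2=0$ shows that the class $\omega$ is defined and that $Q_1\omega+\omega^2=0$. For degree reasons,
\[
\omega=uB+\alpha L_x+\beta Bi_x+\gamma i_y .
\]
The part of the equation that is bilinear in $u$ and $x$ is $-\beta uBL_x=0$, so $\beta=0$. The part bilinear in $u$ and $y$ is then $(\gamma-\alpha)uL_y=0$. The part quadratic in $x$ is $(\alpha^2-\alpha)L_x^2=0$.
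\end{proof}

\begin{lemma}\label{lem:vanishing}
Let $\nabla$ and $\nabla'$ be natural structures with the same $\alpha$, and equip $\cD$ with the differential \eqref{eq:partial}. If $\alpha=0$, then $\cD^+$ is acyclic. If $\alpha=1$, then
\[
H^1(\cD^+)=H^1(\cD^y)=0,\qquad \dim H^0(\cD)\le1,\qquad H^{<0}(\cD)=0 .
\]
\end{lemma}

\begin{proof}
The weight filtration is complete, so it is enough to prove the same statements for $E_2$. The differential $d_1=Q_1+[\omega,\,\cdot\,]$ is a derivation that preserves $\kk[u]$. We first compute modulo $u$, using the fact that $U$ commutes with cohomology.

Modulo $u$, the subspaces $\epsilon\hh\subset\hh[\epsilon]\subset\kk$ are subcomplexes. Up to shift, both $\epsilon\hh$ and $\hh[\epsilon]/\epsilon\hh$ are copies of $\hh$ with the differential $d'=Q_1+\alpha[x,\,\cdot\,]$. We compute $d'$ on $U(\hh)=K\langle x,y\rangle$.

Let $\alpha=0$. Then $d'x=-x^2$ and $d'y=-xy+yx$. The map $xw\mapsto-w$, $yw\mapsto0$ is a contracting homotopy in positive weights. So $\hh$ is acyclic, and the cohomology of $U(\kk)$ has basis $1,B$.

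Let $\alpha=1$. Then $d'x=x^2$ and $d'y=0$. The complex $K\langle x\rangle$ has cohomology $K$, so $K\langle x,y\rangle$ has cohomology $K[y]$, and $H^\bullet(\hh)=Ky$. Since $d_1B=L_y$, we get $H^\bullet(\kk)=Ki_y$. So the cohomology of $U(\kk)$ has basis $1,i_y$.

In both cases the basis lifts to cocycles in $U(\kk)[u]$. For $\alpha=1$ we have $d_1i_y=uL_y$, so $i_y$ lifts to $i_y-uB$. The $u$-adic filtration is finite in each weight. It follows that $E_2(\cD)$ is the free $K[u]$-module on
\[
1,\ B\quad(\alpha=0),\qquad\qquad 1,\ i_y-uB\quad(\alpha=1).
\]
This proves the assertions about $\cD$.

The page $E_2(\cD/\cD^+)$ is free over $K[u]$ on $1,B$. So is $E_2(\cD/\cD^y)$, by the same computation with $y$ omitted. For each of the two ideals, the pages $E_1$ of the ideal, of $\cD$ and of the quotient form a short exact sequence. For $\alpha=0$, the map from $E_2(\cD)$ to the page $E_2$ of the quotient is bijective. For $\alpha=1$ it is injective, with cokernel $KB$ in degree $-1$. So the page $E_2$ of either ideal vanishes in the first case and is concentrated in degree zero in the second.
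\end{proof}

\subsection{End of the proof}
Let $\nabla'$ be a natural structure. Let $\nabla$ be the trivial structure if $\alpha=0$, and \eqref{eq:main} if $\alpha=1$. Then $\partial(1)=\nabla'-\nabla$ is a cocycle of degree one in $\cD^+$. By Lemma \ref{lem:vanishing} it equals $-\partial\kappa$ for some $\kappa\in\cD^+$. So $1+\kappa$ is a natural isomorphism.

The trivial structure is not isomorphic to \eqref{eq:main}, because derivations of $K[t]$ act nontrivially on $\HH_0(K[t])$. This proves (a).

Under the hypothesis of (b) we have $\alpha=1$ and $\nabla'-\nabla\in\cD^y$. So $\kappa$ can be chosen in $\cD^y$.

Part (c) follows from Lemma \ref{lem:vanishing}, since an isomorphism is not homotopic to zero. \qed

\section{Proof of Theorem \ref{thm:sharp}}

\subsection{The mixed component}
Suppose that a structure as in (a) exists. Let $I_E$ be the operator by which $\epsilon E$ acts modulo $u$. For a cocycle $E$, the relation for $\phi_1$ shows that $I_E$ is a chain map and that $[B,I_E]=L_E$ on Hochschild homology. The relation for $\phi_2(D,\epsilon E)$, taken modulo $u$, gives $[L_D,I_E]=I_{[D,E]}$ on chains for every $D\in\gA$ of degree zero.

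Take for $E$ the cocycle $t\in C^0(A)$. Take for $D$ the $1$-cochain with $D(1)=0$ and $D(t^k)=t^k$ for $k>0$. Then $I_t$ preserves each $C_n(A)$, and $[L_D,I_t]=I_t$.

On $t^{k_0}\otimes\cdots\otimes t^{k_n}\in C_n(A)$ the operator $L_D$ acts by $n+1$ if $k_0>0$, and by $n$ if $k_0=0$. Since $I_t$ raises the eigenvalue by one, it kills all such chains with $k_0>0$. In particular it kills $t^2$. It also kills the class of $B(t^2)=1\otimes t^2$, which is homologous to $2t\otimes t$.

Thus $[B,I_t](t^2)=0$ in $\HH_1(A)=K[t]\,dt$. But $L_t(t^2)=\pm t^2dt\ne0$, a contradiction.

\subsection{A transcendental jump locus}
Let $A$ have the basis $1,p_1,q_1,p_2,q_2,c,c'$, with
\[
p_1q_1=c+c',\qquad q_1p_1=c',\qquad p_2q_2=c-c',\qquad q_2p_2=-c' .
\]
All other products of basis elements different from $1$ are zero. All triple products of such elements vanish, so $A$ is associative. For $i=1,2$, let $E_i$ be the derivation with $E_ip_i=p_i$ and $E_iq_i=-q_i$ that kills the other basis elements.

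Put $R=K[[s_1,s_2]]$, and evaluate formal functions at
\[
u=0,\qquad x=0,\qquad y=s_1E_1+s_2E_2 .
\]
The right hand sides of \eqref{eq:Q} vanish at this point. So the two modules in (b) become complexes $M\otimes R$ and $\ChA\otimes R$, and the morphism between them becomes a chain map. This map is a quasi-isomorphism modulo $(s_1,s_2)$. By completeness it is a quasi-isomorphism.

By \eqref{eq:main}, the differential $C_1(A)\otimes R\to C_0(A)\otimes R$ is $a\otimes a'\mapsto a\,e^y(a')-a'a$. Its image is generated by
\[
s_ip_i,\quad s_iq_i\quad(i=1,2),\qquad c-(e^{s_1}-1)c',\qquad c+(e^{s_2}-1)c' .
\]
Hence, with $h=e^{s_1}+e^{s_2}-2$,
\[
H^0(M\otimes R)\cong R\oplus(R/s_1)^2\oplus(R/s_2)^2\oplus R/h .
\]
The first Fitting ideal of this module is $(s_1^2s_2^2h)$.

Suppose that only finitely many components of the action on $M[[u]]$ are nonzero. Then $M\otimes R$ comes by flat base change from a complex of finite free $K[s_1,s_2]$-modules. So the Fitting ideals of its cohomology are generated by polynomials, and $h$ divides a nonzero polynomial in $R$.

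It follows that the solution $s_2=\log(2-e^{s_1})$ of the equation $h=0$ is algebraic over $K(s_1)$. Then so is its derivative $e^{s_1}/(e^{s_1}-2)$, and hence so is $e^{s_1}$. This contradiction proves (b). \qed

\section{Proof of Theorem \ref{thm:strict}}\label{s:strict}

\subsection{The complex $\cC(A)$}
Consider the graded algebra $A[\epsilon]$. Its reduced cyclic complex $\overline C{}^\lambda$ is spanned by the nonempty cyclic words in $(K[\epsilon]\otimes V)/K\one$. It is a quotient of $C_\bullet(A[\epsilon])$. The operators $b$ and $L_z$, for $z\in\mathfrak g_{A[\epsilon]}$, descend to it, since they apply a cochain to all cyclic subwords.

Extending cochains $K[\epsilon]$-multilinearly embeds $\gA[\epsilon]$ into $\mathfrak g_{A[\epsilon]}$. The latter DGLA contains two further cocycles: the derivation $\de$ and the central element $\epsilon\one$, viewed as a $0$-cochain. For $z\in\gA[\epsilon]$ we have
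\[
[\de,z]=\de z,\qquad[z,\epsilon\one]=0,\qquad[\de,\epsilon\one]=\one,\qquad[\de,\de]=0 .
\]
Moreover $L_\one=0$. Hence the operator $\sigma=-L_{\epsilon\one}$, which has degree zero, commutes with $b$, with $L_{\de}$ and with these $L_z$.

\begin{definition}
Put $\cC(A)=\overline C{}^\lambda/(1-\sigma)\overline C{}^\lambda$. We equip it with the operators $b$, $B=L_{\de}$, and $L_z$ for $z\in\gA[\epsilon]$.
\end{definition}

The brackets above show that $\cC(A)$ is a mixed complex and that the three identities of Theorem \ref{thm:strict} hold.

Let $\cC^p\subset\overline C{}^\lambda$ be spanned by the words with $p$ occurrences of $\epsilon$. Then $\cC(A)$ is the direct limit of the maps $\sigma:\cC^p\to\cC^{p+1}$. The map $v\otimes w\mapsto(\epsilon v)w$ identifies $\ChA$ with $\cC^1$, the odd symbol $\epsilon$ accounting for the shift. This identification respects $b$ and the $L_D$ for $D\in\gA$. It takes Connes' operator to $\sigma L_{\de}$, since $L_{\de}$ erases the $\epsilon$ and $-\sigma$ inserts $\epsilon\one$ into every gap. So we obtain a natural morphism of mixed complexes and of $\gA$-modules
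\[
e:\ChA\to\cC(A).
\]

\begin{lemma}\label{lem:e}
The map $e$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
It suffices to show that $\sigma^{p-1}:\cC^1\to\cC^p$ is a quasi-isomorphism for every $p\ge1$. Let $H$ be the part of $\HH_\bullet(A[\epsilon])$ of degree $p$ in $\epsilon$. The complex $\cC^p$ computes the corresponding part of cyclic homology \cite[\S2.2]{L}. Since $p\neq0$, the periodicity operator vanishes on that part \cite[\S4.1]{L}. So the homology of $\cC^p$ is $H/BH$.

The part of $C_\bullet(K[\epsilon])$ of degree $p$ in $\epsilon$ has zero differential. It has the basis $\xi=\epsilon^{\otimes p}$ and $B\xi=\pm p\,(1\otimes\epsilon^{\otimes p})$. By the K\"unneth theorem,
\[
H=(\HH_\bullet(A)\times\xi)\oplus(\HH_\bullet(A)\times B\xi),
\]
and on homology $B$ is a derivation of the shuffle product $\times$ \cite[\S\S4.2--4.3]{L}. So $BH$ consists of the classes $Ba\times\xi+(-1)^{|a|}a\times B\xi$, and the first summand of $H$ is a complement to it.

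Finally, $\sigma^{p-1}$ sends $a\in\ChA=\cC^1$ to the image of $\pm(p-1)!\,a\times\xi$.
\end{proof}

\subsection{End of the proof}
It remains to extend $e$ to an $L_\infty$ morphism. Define $\cN'(n)$, $\cD'$ and $\cD'^{+}$ as in Sections \ref{s:natural} and \ref{s:unique}, using natural operations from $\ChA$ to $\cC(A)$.

The description by universal algebras in Lemma \ref{lem:reduction} applies to $\cN'(n)$, with $\cC(P_k)$ in place of $C_\bullet(P_k)$. For each $l$, only finitely many $k$ contribute. Filter by $l$ and then by $\sum k_i$, and apply Lemma \ref{lem:e} to the algebras $P_k$. This shows that composition with $e$ is a quasi-isomorphism $\cN(n)\to\cN'(n)$. So it identifies the pages $E_1$ of $\cD$ and $\cD'$.

Equip $\cD'$ with the differential \eqref{eq:partial}, where $\nabla$ is \eqref{eq:main} and
\[
\nabla'=b+uB+L_x+L_{\epsilon y}.
\]
For degree reasons $L_{\epsilon y}\,e=\gamma\,e\,i_y$ in $E_1$, for some $\gamma\in K$. Taking the commutator with $B$ gives $\gamma=1$. So the differential $d_1$ is the one computed in Lemma \ref{lem:vanishing} for $\alpha=1$, and $H^1(\cD'^{+})=0$.

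The cocycle $\partial e$ lies in $\cD'^{+}$. It therefore equals $-\partial\kappa$ for some $\kappa\in\cD'^{+}$, and $e+\kappa$ is a natural $L_\infty$ morphism. Its constant term is a quasi-isomorphism by Lemma \ref{lem:e} and $(u)$-adic completeness. \qed

\end{document}
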